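\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\RR}{\mathcal{R}}

\title[Modular homology of Cohen--Macaulay complexes]
{Modular homology of Cohen--Macaulay complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

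\begin{abstract}
Over a field of odd characteristic $p$, the faces of a simplicial complex and the
unsigned inclusion map form a $p$-complex. For a Cohen--Macaulay complex, we first prove that
its homology vanishes below the middle, and we identify the next groups
with invariants of the group of projectivities.
Next we extend Wilson's diagonal form of inclusion matrices from the simplex to Cohen--Macaulay complexes.
Lastly we determine which Cohen--Macaulay complexes, and in particular which shellable ones,
are saturated in the sense of Mnukhin and Siemons: they are exactly the balanced ones.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{intro}

If one drops the signs from the simplicial boundary map, then in characteristic $p$ one obtains an
operator $\partial$ with $\partial^p=0$. This observation goes back to Mayer \cite{Ma}, and operators of this kind
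now have a homological algebra of their own \cite{Ka,D,IKM}.
The homology of $\partial$ on the faces of a simplicial complex $\Delta$ is called the \emph{modular homology} of $\Delta$.
It depends on the triangulation, and it is governed by the $p$-ranks of the inclusion matrices of $\Delta$.
For a simplex it is well understood, and it gives modular representations of symmetric groups \cite{MS1,BJS,CW}.

Shellable complexes were investigated by Mnukhin and Siemons in the series \cite{MS2,MS3,MS4}.
We index the modular homology groups as $\HH^{s,t}(\Delta)$ with $s<t<s+p$ (see Definition \ref{modhom}),
and we write $\Sigma_m$ for the simplex with $m$ vertices.
A pure shellable complex of dimension $n-1$ with $h$-vector $(h_0,\ldots,h_n)$ satisfies
\begin{equation}\label{bound}
\dim\HH^{s,t}(\Delta)\le\sum_{j=0}^n h_j\dim\HH^{s-j,t-j}(\Sigma_{n-j}),
\end{equation}
and it is called \emph{saturated} if its modular homology is maximal, that is, if equality holds for all $s,t$.
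We take the same equalities as the definition of saturation for any pure complex.
Mnukhin and Siemons gave criteria for saturation in terms of $p$-ranks and in terms of links.
They proved that Coxeter complexes and buildings are saturated \cite{MS3}, and that the same is true of order
complexes of geometric lattices and of rank-selected subcomplexes of saturated complexes \cite{MS4}.
This leaves the problem of describing the saturated complexes combinatorially.
We solve it here for all Cohen--Macaulay complexes and all odd primes.

Section \ref{CM} deals with the modular homology of an arbitrary Cohen--Macaulay complex.
For a facet $F$, we denote by $\Pi(\Delta,F)$ Joswig's group of projectivities \cite{J}.
It consists of the permutations of $F$ obtained by walking along closed galleries (see Definition \ref{proj}).

\begin{theorem}[Theorem \ref{lowest}]
Let $\Delta$ be a Cohen--Macaulay complex of dimension $n-1$ over a field of odd characteristic.
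\begin{enumerate}
\item If $s+t\le n$, then $\HH^{s,t}(\Delta)=0$.
\item If $s+t=n+1$, then $\HH^{s,t}(\Delta)\simeq\HH^{s,t}(\Sigma_n)^{\Pi(\Delta,F)}$.
\end{enumerate}
\end{theorem}

For shellable complexes, (1) is a consequence of \eqref{bound}.
Part (2) generalizes the classical fact that the rank of the vertex--edge incidence matrix of a connected graph detects whether the graph is bipartite.
Earlier results of this kind concern the extreme dimensions: vertices against facets \cite{BK}, and, in characteristic zero,
ridges against facets of a pseudomanifold \cite{DN}.

In Section \ref{incl} we turn to the inclusion matrix $W_{s,t}(\Delta)$ of the faces with $s$ vertices against the faces with $t$ vertices.
Modular homology sees these matrices only modulo $p$ and only for $t-s<p$, but our method applies over $\z$ and with no bound on $t-s$.
Let $f_i$ be the number of faces with $i$ vertices. For a simplex, the first part of the next result is a theorem of Wilson \cite{W}.

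\begin{theorem}[Theorem \ref{wilson} and Corollary \ref{baldiag}]
Let $\Delta$ be a Cohen--Macaulay complex of dimension $n-1$ over $\z$, and let $0\le s\le t\le n$.
\begin{enumerate}
\item If $s+t\le n$, then $W_{s,t}(\Delta)$ has a diagonal form whose entries are $\binom{t-i}{s-i}$
with multiplicity $f_i-f_{i-1}$, for $0\le i\le s$.
\item If $\Delta$ is balanced, then for all $s,t$ the matrix $W_{s,t}(\Delta)$ has an explicit diagonal form which depends only on the $h$-vector.
\end{enumerate}
\end{theorem}

Here $\Delta$ is called \emph{balanced} if its vertices can be colored with $n$ colors so that the two ends of each edge get different colors.
Section \ref{sat} contains the main result.

\begin{theorem}[Theorem \ref{main}]
Let $\Delta$ be a Cohen--Macaulay complex over a field of odd characteristic.
Then $\Delta$ is saturated if and only if it is balanced.
\end{theorem}

The statement fails in characteristic two, and it fails for general pure complexes (Example \ref{sharp}), for which we obtain no classification.
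Among its consequences are the following, which cover the families of Mnukhin and Siemons mentioned above.

\begin{corollary}[Corollary \ref{conseq}]
\begin{enumerate}
\item Whether a pure shellable complex is saturated does not depend on the odd prime $p$.
\item Finite Coxeter complexes, finite buildings and order complexes of Cohen--Macaulay posets are saturated.
\item Links and rank-selected subcomplexes of saturated Cohen--Macaulay complexes are saturated.
\item The boundary of a simplicial $n$-polytope, $n\ge2$, is saturated if and only if every face with $n-2$ vertices lies in an even number of facets.
\end{enumerate}
\end{corollary}

\section{Preliminaries}\label{prelim}

Here we fix notation and recall the homology of a simplex. Throughout, $k$ is a field.
Whenever $p$-complexes occur, $k$ has characteristic $p>0$.

A \emph{$p$-complex} is a finite dimensional graded module $X=\bigoplus_iX^i$ over $k[\ell]/(\ell^p)$, where $\deg\ell=1$.
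Its shifts are given by $X(-j)^i=X^{i-j}$. For integers $s<t<s+p$, put
\[\HH^{s,t}(X)=\Ker(\ell^{t-s}:X^s\to X^t)\big/\Img(\ell^{p-t+s}:X^{t-p}\to X^s).\]
We call $s+t$ the \emph{weight} of this group. The symbol $\HH^{s,t}$ is used only when $s<t<s+p$.
This group is the cohomology at $X^s$ of the ordinary complex
$\cdots\to X^{t-p}\to X^s\to X^t\to X^{s+p}\to\cdots$.
Hence an exact sequence $0\to X\to Y\to Z\to0$ of $p$-complexes gives an exact sequence
(see \cite{D} or \cite[Section 3]{IKM})
\begin{equation}\label{les}
\HH^{t-p,s}(Z)\to\HH^{s,t}(X)\to\HH^{s,t}(Y)\to\HH^{s,t}(Z)\to\HH^{t,s+p}(X),
\end{equation}
in which the connecting maps raise the weight by $p$.

From now on $\Delta$ is a finite simplicial complex of dimension $n-1\ge0$ with vertex set $V$.
Let $f_i$ be the number of its faces with $i$ vertices, so that $f_{-1}=0$, $f_0=1$ and $f_1=|V|$.
The $h$-vector is defined by $\sum_if_iy^i=\sum_jh_jy^j(1+y)^{n-j}$. In particular $h_0=1$ and $h_1=f_1-n$.
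A \emph{ridge} is a face with $n-1$ vertices.

We call $\Delta$ \emph{Cohen--Macaulay} over $k$ if $\widetilde{\HH}{}^j(\lk\tau;k)=0$ for all $\tau\in\Delta$ and $j<n-|\tau|-1$.
By \cite{R}, this holds if and only if the Stanley--Reisner ring $k[\Delta]$ is Cohen--Macaulay.
We call $\Delta$ Cohen--Macaulay over $\z$ if it is so over every field. Pure shellable complexes have this property.

\begin{definition}\label{modhom}
For $\sigma\subset V$ put $x_\sigma=\prod_{v\in\sigma}x_v$. Consider the graded algebra
\[A(\Delta)=k[x_v\mid v\in V]\big/(x_v^2,\ x_\sigma\mid v\in V,\ \sigma\notin\Delta)\]
with basis $\{x_\sigma\mid\sigma\in\Delta\}$. Multiplication by $\ell=\sum_vx_v$ makes it a $p$-complex, and we put
$\HH^{s,t}(\Delta)=\HH^{s,t}(A(\Delta))$.
We write $A_\z(\Delta)$ for the same algebra with integer coefficients.
For a finite set $\tau$, let $B_\tau$ be the algebra of the full simplex on $\tau$, and let $B_m=A(\Sigma_m)$.
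\end{definition}

Let $\langle-,-\rangle$ be the bilinear form for which the $x_\sigma$ are orthonormal.
The adjoint of $\ell$ is the inclusion map $\partial x_\sigma=\sum_{v\in\sigma}x_{\sigma\setminus v}$.
Thus $\HH^{s,t}(\Delta)$ is dual to the degree $s$ part of $\Ker\partial^{p-t+s}/\Img\partial^{t-s}$, which is the group used in \cite{MS2}.
For $\tau\in\Delta$, setting $x_v=0$ for $v\notin\tau$ gives a \emph{restriction} map $A(\Delta)\to B_\tau$.

To see \eqref{bound}, consider a step $\Delta'\subset\Delta''$ of a shelling, with new facet $F$ and minimal new face $\rho$.
The kernel of $A(\Delta'')\to A(\Delta')$ is $B_{F\setminus\rho}(-|\rho|)$, and $|\rho|=j$ holds for exactly $h_j$ steps. Now apply \eqref{les}.

The homology of a simplex is known from \cite{MS1,BJS}. We give a short proof of what we need.

\begin{lemma}\label{simplex}
The following hold for $m\ge0$.
\begin{enumerate}
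\item $\HH^{s,t}(B_m)=0$ unless $m<s+t<m+p$.
\item If $m\ge1$ and $s+t=m+1$, then restriction gives an isomorphism $\HH^{s,t}(B_m)\to\HH^{s,t}(B_{m-1})$.
\item If $p=3$ and $s+t\in\{m+1,m+2\}$, then $\dim\HH^{s,t}(B_m)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\le b<a+p$, let $J(a,b)$ be the cyclic $p$-complex which is non-zero exactly in degrees $a,\ldots,b$, and put $J(a+1,a)=0$.
Then $\HH^{s,t}(J(a,b))$ has dimension one if $a\le s\le b<t<a+p$, and it is zero otherwise.
So free modules have no homology, and the weights occurring in $J(a,b)$ lie strictly between $a+b$ and $a+b+p$.

For any $p$-complex $X$, there is an exact sequence $0\to X(-1)\to X\otimes B_1\to X\to0$. If $X$ is free, then so is $X\otimes B_1$.
Let $X=J(a,b)$ with $d=b-a+1<p$, and let $e$ be a generator.
On $X\otimes B_1$ we have $\ell^{d+1}=0$ and $\ell^d(e\otimes1)=d\,\ell^{d-1}e\otimes x_1\ne0$.
Thus $e\otimes 1$ generates a copy of $J(a,b+1)$, which is injective over $k[\ell]/(\ell^{d+1})$ and therefore splits off.
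Its complement is cyclic, because $X\otimes B_1$ is generated by two elements. Counting dimensions, we get
\[J(a,b)\otimes B_1\simeq J(a,b+1)\oplus J(a+1,b).\]
By induction, $B_m=B_1^{\otimes m}$ is a direct sum of a free module and of modules $J(a,b)$ with $a+b=m$. This proves (1).
For $p=3$ the only non-free summand is one copy of $J(\lfloor m/2\rfloor,\lceil m/2\rceil)$, which gives (3).
Finally, the kernel $B_{m-1}(-1)$ of $B_m\to B_{m-1}$ has no homology of weight $m+1$ or $m+1+p$ by (1). So (2) follows from \eqref{les}.
\end{proof}

\begin{definition}[\cite{J}]\label{proj}
Let $\Delta$ be pure. Two facets $F$, $F'$ are \emph{adjacent} if $F\cap F'$ is a ridge. In this case the \emph{perspectivity} $F\to F'$
is the bijection which fixes $F\cap F'$ pointwise. A \emph{gallery} is a sequence of facets in which consecutive members are adjacent.
The \emph{group of projectivities} $\Pi(\Delta,F)$ consists of the permutations of $F$ which are composites of the perspectivities along a gallery from $F$ to $F$.
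\end{definition}

It is standard that a Cohen--Macaulay complex is pure, that any two of its facets are joined by a gallery, and that its links are again Cohen--Macaulay.

\begin{lemma}[cf. \cite{J}]\label{color}
If $\Delta$ is Cohen--Macaulay and $\Pi(\Delta,F)$ is trivial, then $\Delta$ is balanced.
\end{lemma}

\begin{proof}
Color $F$ bijectively with $n$ colors, and carry this coloring to each facet along a gallery. By assumption the result does not depend on the gallery.
Two facets containing a vertex $v$ are joined by a gallery all of whose members contain $v$, since $\lk v$ is Cohen--Macaulay.
The perspectivities along it fix $v$. Hence $v$ has the same color in all facets containing it.
\end{proof}

\section{Homology of Cohen--Macaulay complexes}\label{CM}

This section is devoted to the homology of weight at most $n+1$. Note that the permutations of a facet $F$ act on $B_F$ and commute with $\ell$.

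\begin{theorem}\label{lowest}
Let $p$ be odd, let $\Delta$ be Cohen--Macaulay over $k$, and let $F$ be any facet.
\begin{enumerate}
\item If $s+t\le n$, then $\HH^{s,t}(\Delta)=0$.
\item If $s+t=n+1$, then restriction gives an isomorphism $\HH^{s,t}(\Delta)\to\HH^{s,t}(B_F)^{\Pi(\Delta,F)}$.
\end{enumerate}
\end{theorem}

In place of a shelling we use a resolution of $A(\Delta)$ by simplices. For its construction $k$ may be any field.

Let $\RR$ be the abelian category of functors $X=(X_\sigma)_{\sigma\subset V}$ from the poset of subsets of $V$ to finite dimensional vector spaces.
We identify $X$ with the space $\bigoplus_\sigma X_\sigma$, graded by $|\sigma|$.
Let $x_v$ act on $X_\sigma$ by the structure map $X_\sigma\to X_{\sigma\cup v}$ if $v\notin\sigma$, and by zero otherwise.
These operators commute and have square zero. So in characteristic $p$, exact sequences in $\RR$ are exact sequences of $p$-complexes.

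Both $A(\Delta)$ and $B_\tau$ are objects of $\RR$. Let $S_\tau$ be the simple object supported at $\tau$.
Since $\Hom_\RR(X,B_\tau)$ is the dual space of $X_\tau$, the object $B_\tau$ is the injective hull of $S_\tau$.
The next statement is the squarefree form of a known result on Stanley--Reisner rings, see \cite{Y,Mi}.

\begin{proposition}\label{resolution}
Let $\Delta$ be Cohen--Macaulay over $k$. Then the minimal injective resolution of $A(\Delta)$ in $\RR$ has the form
\[0\to A(\Delta)\to I_0\to I_1\to\cdots\to I_n\to0,\]
where $I_j$ is a direct sum of objects $B_\tau$ with $\tau\in\Delta$ and $|\tau|=n-j$.
\end{proposition}

\begin{proof}
Let $P_\rho$ be the projective object with $\Hom_\RR(P_\rho,X)=X_\rho$. Its value is $k$ on the supersets of $\rho$ and zero elsewhere.
Consider the Koszul complex whose $j$-th term is the sum of the $P_{\tau\cup\sigma}$ over all $\sigma\subset V\setminus\tau$ with $|\sigma|=j$.
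Its value at $\rho\supset\tau$ is the augmented chain complex of the simplex on $\rho\setminus\tau$. Hence it is a projective resolution of $S_\tau$.
Applying $\Hom_\RR(-,A(\Delta))$ gives zero if $\tau\notin\Delta$, and the augmented cochain complex of $\lk\tau$ otherwise. In the latter case
\[\Ext^j_\RR(S_\tau,A(\Delta))\simeq\widetilde{\HH}{}^{j-1}(\lk\tau;k),\]
which vanishes unless $j=n-|\tau|$. The dimension of this Ext group is the multiplicity of $B_\tau$ in $I_j$.
\end{proof}

We cut the resolution into exact sequences
\begin{equation}\label{cosyz}
0\to Z_j\to I_j\to Z_{j+1}\to0\qquad(0\le j\le n),
\end{equation}
where $Z_0=A(\Delta)$ and $Z_{n+1}=0$. The socle of $A(\Delta)$ is the sum of the $S_F$ over the facets $F$.
So we may take $I_0=\bigoplus_FB_F$, with $A(\Delta)\to I_0$ given by restriction.
Let $T$ be the sum of the $B_{F\cap F'}$ over all ordered pairs $(F,F')$ of adjacent facets, and define
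\[\delta:I_0\to T,\qquad(a_F)_F\mapsto(a_F|_{F\cap F'}-a_{F'}|_{F\cap F'})_{(F,F')}.\]

\begin{lemma}\label{delta}
The map $\delta$ is the composite of $I_0\to I_1$ and a split monomorphism $I_1\to T$.
\end{lemma}

\begin{proof}
Since $\delta$ vanishes on $A(\Delta)$, it induces a map $Z_1\to T$. Let $\tau$ be a ridge.
Then $(I_0)_\tau$ is the space of functions on the set of facets containing $\tau$, and the kernel of $\delta$ on it
is the space $A(\Delta)_\tau$ of constant functions. So $Z_1\to T$ is injective at every ridge.
By Proposition \ref{resolution} the socle of $Z_1$ is supported at ridges, and hence $Z_1\to T$ is a monomorphism.
As $T$ is injective and $I_1$ is the injective hull of $Z_1$, this map extends to a split monomorphism $I_1\to T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowest}]
(1) We show by descending induction on $j$ that
\begin{equation}\label{vanish}
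\HH^{s,t}(Z_j)=0\quad\text{for }s+t\le n-j.
\end{equation}
This is trivial for $j=n+1$. For $j\le n$, the sequence \eqref{cosyz} gives an exact sequence
\[\HH^{t-p,s}(Z_{j+1})\to\HH^{s,t}(Z_j)\to\HH^{s,t}(I_j).\]
If $s+t\le n-j$, then the left term is zero by induction and the right term is zero by Lemma \ref{simplex}(1). The case $j=0$ is the assertion.
\par\noindent
(2) Let $s+t=n+1$. Since $p\ge3$, the weight $s+t-p$ is at most $n-2$. So $\HH^{t-p,s}(Z_1)$ and $\HH^{t-p,s}(Z_2)$ vanish by \eqref{vanish}.
Therefore $\HH^{s,t}(\Delta)\to\HH^{s,t}(I_0)$ and $\HH^{s,t}(Z_1)\to\HH^{s,t}(I_1)$ are injective.
Together with Lemma \ref{delta}, this shows that
\[0\to\HH^{s,t}(\Delta)\to\bigoplus_{G}\HH^{s,t}(B_G)\xrightarrow{\ \delta\ }\HH^{s,t}(T)\]
is exact, where $G$ runs over the facets. In other words, $\HH^{s,t}(\Delta)$ is the space of families of classes $(c_G)_G$ such that
$c_G$ and $c_{G'}$ have the same restriction to $G\cap G'$ whenever $G$ and $G'$ are adjacent.

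The perspectivity $G\to G'$ induces an isomorphism $B_G\to B_{G'}$ which commutes with the restrictions to $B_{G\cap G'}$.
These restrictions are bijective on $\HH^{s,t}$ by Lemma \ref{simplex}(2).
So the condition says that the perspectivity carries $c_G$ to $c_{G'}$.
Any two facets are joined by a gallery. Hence such a family is determined by $c_F$, and a class $c_F$ extends to such a family
if and only if it is fixed by $\Pi(\Delta,F)$.
\end{proof}

\section{Diagonal forms of inclusion matrices}\label{incl}

For $0\le s\le t$, let $W_{s,t}(\Delta)$ be the matrix whose rows are indexed by the faces $\sigma$ with $s$ vertices,
whose columns are indexed by the faces $\tau$ with $t$ vertices, and whose entry is $1$ if $\sigma\subset\tau$ and $0$ otherwise.
A \emph{diagonal form} of an integer matrix is a rectangular diagonal matrix obtained from it by invertible row and column operations over $\z$.

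Let $\gamma_i$ be the $i$-th elementary symmetric polynomial in the $x_v$. Then $W_{s,t}(\Delta)$ is the transpose of the matrix of
$\gamma_{t-s}:A_\z(\Delta)^s\to A_\z(\Delta)^t$. Modulo the squares of the variables we have
\begin{equation}\label{divided}
\gamma_i\gamma_j=\tbinom{i+j}{i}\gamma_{i+j}.
\end{equation}
So each object of $\RR$ is a graded module over the divided power algebra $\Gamma=\bigoplus_{i\ge0}k\gamma_i$, and morphisms in $\RR$ are $\Gamma$-linear.
In this section $k$ has arbitrary characteristic.

\subsection{Below the middle}

Our first goal is the following theorem. For a simplex, its three parts are known from the work of Frankl \cite{F}, Wilson \cite{W} and Graver--Jurkat \cite{GJ}.

\begin{theorem}\label{wilson}
Let $0\le s\le t$ and $s+t\le n$.
\begin{enumerate}
\item If $\Delta$ is Cohen--Macaulay over $k$, then the rank of $W_{s,t}(\Delta)$ over $k$ is the sum of $f_i-f_{i-1}$ over all
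$0\le i\le s$ such that $\binom{t-i}{s-i}\ne0$ in $k$.
\item If $\Delta$ is Cohen--Macaulay over $\z$, then $W_{s,t}(\Delta)$ has a diagonal form whose entries are $\binom{t-i}{s-i}$
with multiplicity $f_i-f_{i-1}$, for $0\le i\le s$.
\item In the situation of \textup{(2)}, let $a=(a_\sigma)_{|\sigma|=s}$ be an integer vector. Then $W_{s,t}(\Delta)\,b=a$ has an integer solution $b$ if and only if
$\binom{t-i}{s-i}$ divides $\sum_{\sigma\supset\rho}a_\sigma$ for each face $\rho$ with $i\le s$ vertices.
\end{enumerate}
\end{theorem}

The proof rests on a property which is suggested by Bier's treatment \cite{Bi} of Wilson's theorem, and which passes through the resolution of Section \ref{CM}.

\begin{definition}
Let $X$ be a finite dimensional $\Gamma$-module graded in degrees $\ge0$, and let $\Gamma_+=\bigoplus_{i>0}k\gamma_i$.
Choose a graded complement $U$ to $\Gamma_+X$ in $X$. For $0\le s\le t$, define
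\[\mu_{s,t}:\bigoplus_{i=0}^sU^i\to X^t,\qquad(u_i)_i\mapsto\sum_i\gamma_{t-i}u_i.\]
We call $X$ \emph{$m$-free} if $\mu_{s,t}$ is injective whenever $s+t\le m$.
\end{definition}

The image of $\mu_{s,t}$ is $\sum_{i\le s}\gamma_{t-i}X^i$. So the definition does not depend on $U$, and $\mu_{s,s}$ is always surjective.
A direct sum of $m$-free modules is $m$-free.

\begin{lemma}[cf. \cite{F,W}]\label{Bfree}
The module $B_m$ is $m$-free.
\end{lemma}

\begin{proof}
Let $0\le s\le t\le m-s$, and let $r(m,s,t)$ be the dimension of $\sum_{i\le s}\gamma_{t-i}B_m^i$. We claim that $r(m,s,t)=\binom ms$.
This space is spanned by the integer vectors $\gamma_{t-|\rho|}x_\rho$ with $|\rho|\le s$.
By \eqref{divided} their rank over $\mathbb{Q}$ is at most $\binom ms$, and hence so is their rank over $k$.

For the other inequality, regard $B_m^t$ as the space of functions on the vectors $y\in\{0,1\}^m$ with $t$ entries equal to $1$.
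Our subspace consists of the polynomial functions of degree at most $s$. The claim is clear for $s=0$ and for $s=t$.
The substitution $y_i\mapsto1-y_i$ reduces the case $s=m-t$ to the case $s=t$.
In the remaining cases, restrict the functions to the locus $y_m=0$.
The kernel contains the products of $y_m$ with the polynomials of degree at most $s-1$. By induction on $m$,
\[r(m,s,t)\ge r(m-1,s,t)+r(m-1,s-1,t-1)=\tbinom ms.\]

The claim gives $\dim U^i=\binom mi-r(m,i-1,i)=\binom mi-\binom m{i-1}$ for $0<2i\le m$.
Thus the source and the image of $\mu_{s,t}$ both have dimension $\binom ms$.
\end{proof}

\begin{lemma}\label{kernel}
Let $0\to X\to Y\to Z\to0$ be an exact sequence of graded $\Gamma$-modules. If $Y$ is $m$-free and $Z$ is $(m-1)$-free, then $X$ is $m$-free.
\end{lemma}

\begin{proof}
Let $0\le s\le t$ and $s+t\le m$. We write $U_X$, $U_Y$, $U_Z$ for the chosen complements.

Suppose that $2s\le m-1$. Then $\Gamma\otimes U_Z\to Z$ is bijective in degrees $\le s$, since its component of degree $i$ is $\mu_{i,i}$.
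Hence $\Tor_1^\Gamma(k,Z)$ vanishes in these degrees, and $X/\Gamma_+X\to Y/\Gamma_+Y$ is injective there.
We may therefore choose $U_Y^i\supset U_X^i$ for $i\le s$. Then the map $\mu_{s,t}$ for $X$ is a restriction of the one for $Y$, so it is injective.

Otherwise $s=t=m/2$, and we may assume $s>0$. The map $\mu_{s-1,s}$ for $X$ is injective by the first case.
Its image lies in $\Gamma_+X$, which meets $U_X^s$ trivially. So $\mu_{s,s}$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wilson}]
(1) Apply Lemmas \ref{Bfree} and \ref{kernel} to the sequences \eqref{cosyz}. By descending induction, $Z_j$ is $(n-j)$-free. In particular $A(\Delta)$ is $n$-free.
For $i\le s$ the map $\mu_{i,i}$ is thus bijective, so that $\dim U^i=f_i-f_{i-1}$. By \eqref{divided} we have
\begin{equation}\label{diag}
\gamma_{t-s}\circ\mu_{s,s}=\mu_{s,t}\circ E,
\end{equation}
where $E$ is multiplication by $\binom{t-i}{s-i}$ on $U^i$. Since $\mu_{s,t}$ is injective, (1) follows.
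\par\noindent
(2) Put $A=A_\z(\Delta)$ and $Q=A/\sum_{j>0}\gamma_jA$. For $i\le s$ we have just seen that $Q^i\otimes k$ has dimension $f_i-f_{i-1}$ for every field $k$.
So $Q^i$ is a free abelian group of this rank, and we can lift it to a subgroup $U^i$ of $A^i$.
The resulting maps $\mu_{s,s}$ and $\mu_{s,t}$ are respectively bijective and injective over every field.
Hence over $\z$ the first is an isomorphism and the second is a split monomorphism. Now \eqref{diag} gives the diagonal form.
\par\noindent
(3) Regard $a$ as a homomorphism $A^s\to\z$. We look for $b:A^t\to\z$ with $b\circ\gamma_{t-s}=a$.
The stated condition says that $\binom{t-i}{s-i}$ divides $a(\gamma_{s-i}u)$ for all $i\le s$ and $u\in A^i$. It is necessary by \eqref{divided}.
If it holds, then $a\circ\mu_{s,s}$ factors through $E$. Since $\mu_{s,t}$ splits, \eqref{diag} provides $b$.
\end{proof}

\subsection{Balanced complexes}

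For a balanced complex we can describe the whole module, with no restriction on the degrees.

\begin{proposition}\label{decomp}
Let $\Delta$ be balanced and Cohen--Macaulay over $k$. Then there is a graded isomorphism
\[A(\Delta)\simeq\bigoplus_{j=0}^nB_{n-j}(-j)^{\oplus h_j}\]
which commutes with all $\gamma_i$, and in particular with $\ell=\gamma_1$.
If $\Delta$ is Cohen--Macaulay over $\z$, then the same holds with integer coefficients.
\end{proposition}

\begin{proof}
Fix a coloring by $[n]=\{1,\ldots,n\}$, and grade $k[\Delta]$ by $\z^n$ according to the colors. Let $\theta_c$ be the sum of the variables of color $c$.
By Stanley \cite{St}, the elements $\theta_1,\ldots,\theta_n$ form a system of parameters.
So $k[\Delta]$ is a $\z^n$-graded free module over $k[\theta_1,\ldots,\theta_n]$.

No face has two vertices of the same color. Hence $A(\Delta)$ is the quotient of $k[\Delta]$ by the sum of its components with degree outside $\{0,1\}^n$.
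We identify $\{0,1\}^n$ with the set of subsets of $[n]$. Let $g_S$ be the number of free generators of degree $S\subset[n]$. Then
\begin{equation}\label{colored}
A(\Delta)\simeq\bigoplus_{S\subset[n]}\bigl(k[\theta_1,\ldots,\theta_n]/(\theta_c,\ \theta_d^2\mid c\in S,\ d\notin S)\bigr)(-|S|)^{\oplus g_S}
\end{equation}
as modules over $k[\theta_1,\ldots,\theta_n]$. In $A(\Delta)$, the element $\gamma_i$ equals the $i$-th elementary symmetric polynomial in the $\theta_c$.
So the summands belonging to $S$ are copies of the $\Gamma$-module $B_{n-|S|}(-|S|)$. Comparing Hilbert series, we get $\sum_{|S|=j}g_S=h_j$.

Now let $\Delta$ be Cohen--Macaulay over $\z$. The number of faces with color set $S'$ is $\sum_{S\subset S'}g_S$, so the $g_S$ do not depend on $k$.
Hence the degree $S$ part of $A_\z(\Delta)/(\theta_1,\ldots,\theta_n)$ is a free abelian group of rank $g_S$.
Lifting bases, we obtain a surjection onto $A_\z(\Delta)$ from the integral form of the right side of \eqref{colored}.
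It is bijective, because both sides are free abelian groups of the same rank.
\end{proof}

\begin{corollary}\label{baldiag}
Let $\Delta$ be balanced and Cohen--Macaulay over $\z$, and let $0\le s\le t\le n$. Put $a_j=\min\{s-j,n-t\}$.
Then $W_{s,t}(\Delta)$ has a diagonal form whose non-zero entries are
\[\binom{t-s+a_j-i}{t-s}\quad\text{with multiplicity}\quad h_j\left(\binom{n-j}{i}-\binom{n-j}{i-1}\right),\]
for $0\le j\le s$ and $0\le i\le a_j$.
\end{corollary}

\begin{proof}
By Proposition \ref{decomp}, $W_{s,t}(\Delta)$ is equivalent, up to zero columns, to the block sum of $h_j$ copies of $W_{s-j,t-j}(\Sigma_{n-j})$ for $0\le j\le s$.
If $s-j\le n-t$, apply Theorem \ref{wilson}(2) to this block.
Otherwise apply it to the transposed block, which becomes $W_{n-t,n-s}(\Sigma_{n-j})$ on passing to complements.
\end{proof}

\section{Classification of saturated complexes}\label{sat}

In this section $p$ is odd. Recall that a pure complex $\Delta$ is \emph{saturated} if
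\begin{equation}\label{satdef}
\dim\HH^{s,t}(\Delta)=\sum_{j=0}^nh_j\dim\HH^{s-j,t-j}(B_{n-j})\quad\text{for all }s<t<s+p.
\end{equation}

\begin{theorem}\label{main}
Let $\Delta$ be Cohen--Macaulay over a field $k$ of odd characteristic. Then the following are equivalent.
\begin{enumerate}
\item $\Delta$ is balanced.
\item $\Delta$ is saturated.
\item The equality in \eqref{satdef} holds whenever $s+t\in\{n+1,n+2\}$.
\end{enumerate}
\end{theorem}

For $p\ge5$ we shall use only the weight $n+1$. For $p=3$ the homology of a simplex in this weight is one-dimensional,
so it cannot detect all projectivities, and a second argument is needed.

Both arguments use the following elements of $B_n$. For $1\le s\le n/2$, put
\[c_s=(x_1-x_2)(x_3-x_4)\cdots(x_{2s-1}-x_{2s}).\]
Since $(x_{2i-1}+x_{2i})(x_{2i-1}-x_{2i})=0$, we have $\ell c_s=(x_{2s+1}+\cdots+x_n)c_s$. This gives the first of the identities
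\begin{equation}\label{cs}
\ell^{\,n-2s+1}c_s=0,\qquad\partial c_s=0,\qquad\langle c_s,c_s\rangle=2^s,
\end{equation}
and the other two are immediate. By the second, the linear form $\langle-,c_s\rangle$ vanishes on $\ell B_n^{s-1}$, so it is defined on every $\HH^{s,t}(B_n)$.
Thus, if $t=n+1-s$ and $t-s<p$, then $c_s$ represents a non-zero class $[c_s]\in\HH^{s,t}(B_n)$.

\begin{lemma}\label{faithful}
Let $p\ge5$ and $n\ge2$. Then there are $s,t$ with $s+t=n+1$ such that the symmetric group $\Sym_n$ acts faithfully on $\HH^{s,t}(B_n)$.
\end{lemma}

\begin{proof}
Put $s=1$ if $n=2$, and $s=\lfloor(n-1)/2\rfloor$ if $n\ge3$. Let $t=n+1-s$. Then $1\le t-s\le3<p$.
Every non-trivial normal subgroup of $\Sym_n$ contains the permutation
\[g=\begin{cases}(1\ 2)&\text{if }n=2,\\ (1\ 2)(3\ 4)&\text{if }n=4,\\ (1\ 2\ n)&\text{otherwise.}\end{cases}\]
So it suffices to show that $g$ moves $[c_s]$. In the first two cases $s=1$ and $gc_s=-c_s$.
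In the third case $n>2s$, and $gc_s$ arises from $c_s$ by replacing the factor $x_1-x_2$ with $x_2-x_n$.
Hence $\langle c_s-gc_s,c_s\rangle=2^s+2^{s-1}=3\cdot2^{s-1}\ne0$.
\end{proof}

Next let $p=3$. For each integer $w$ there is then exactly one pair $s<t<s+3$ with $s+t=w$, and we abbreviate $\HH^{s,t}$ to $\HH^{[w]}$. Put
\[K=\Bigl\{\psi:V\to k\ \Big|\ \sum_{v\in F}\psi(v)=0\text{ for every facet }F\Bigr\}.\]

\begin{lemma}\label{three}
Let $p=3$ and $n\ge2$, and let $\Delta$ be Cohen--Macaulay over $k$. If $\HH^{[n+1]}(\Delta)\ne0$, then
$\dim\HH^{[n+2]}(\Delta)\ge f_1-\dim K$.
\end{lemma}

\begin{proof}
Put $A=A(\Delta)$ and $s=\lfloor n/2\rfloor$. For a function $\psi:V\to k$, let $D$ be the derivation of $A$ with $Dx_v=\psi(v)x_v$,
and put $\lambda=D\ell=\sum_v\psi(v)x_v$. We construct a map
\[\Phi_\psi:\HH^{[n+1]}(\Delta)\to\HH^{[n+2]}(\Delta)\]
which depends linearly on $\psi$.

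If $n=2s$, the two groups are $\HH^{s,s+1}$ and $\HH^{s,s+2}$, and we set $\Phi_\psi[c]=[Dc]$.
When $\ell c=0$, we have $\ell Dc=-\lambda c$ and so $\ell^2Dc=0$. When $c=\ell^2b$, we have $Dc=\ell(2\lambda b+\ell Db)\in\ell A$. Thus $\Phi_\psi$ is well defined.

If $n=2s+1$, the two groups are $\HH^{s,s+2}$ and $\HH^{s+1,s+2}$, and we set $\Phi_\psi[c]=[\ell Dc+2\lambda c]$.
When $\ell^2c=0$, we have $\ell(\ell Dc+2\lambda c)=D(\ell^2c)=0$.
When $c=\ell b$, we have $\ell Dc+2\lambda c=3\lambda\ell b+\ell^2Db\in\ell^2A$. Again $\Phi_\psi$ is well defined.

The same formulas define $\Phi_\psi$ on the homology of $B_F$ for each facet $F$, and they commute with restriction.
Number the vertices of $F$ by $1,\ldots,n$. We claim that
\begin{equation}\label{local}
\Phi_\psi[c_s]=0\text{ in }\HH^{[n+2]}(B_F)\quad\Longrightarrow\quad\sum_{v\in F}\psi(v)=0.
\end{equation}
Each of $x_1,\ldots,x_{2s}$ divides exactly half of the $2^s$ monomials of $c_s$, and therefore
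\[\langle Dc_s,c_s\rangle=2^{s-1}\sum_{v=1}^{2s}\psi(v).\]
This proves \eqref{local} for even $n$. For odd $n$ we have $\partial(x_nc_s)=c_s$ and $\partial^2(x_nc_s)=0$.
So the form $\langle-,x_nc_s\rangle$ is defined on $\HH^{s+1,s+2}(B_F)$, and its value on $\Phi_\psi[c_s]$ is
\[\langle Dc_s,c_s\rangle+2\langle\lambda c_s,x_nc_s\rangle=2^{s-1}\Bigl(\sum_{v=1}^{2s}\psi(v)+4\psi(n)\Bigr).\]
As $4=1$ in $k$, the claim follows.

Now fix a non-zero class $z\in\HH^{[n+1]}(\Delta)$. By Theorem \ref{lowest}(2), its restriction to each facet $F$ is non-zero.
By Lemma \ref{simplex}(3), this restriction is a non-zero multiple of $[c_s]$.
Hence \eqref{local} shows that the kernel of the linear map $\psi\mapsto\Phi_\psi z$ is contained in $K$. Its source has dimension $f_1$, and the inequality follows.
\end{proof}

The space $K$ is the left kernel of the vertex--facet incidence matrix, whose connection with colorings is familiar (cf. \cite{BK}). We need the following form of it.

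\begin{lemma}\label{Kdim}
Let $\Delta$ be Cohen--Macaulay over $k$. If $\dim K\ge n-1$, then $\Pi(\Delta,F)$ is trivial.
\end{lemma}

\begin{proof}
Let $\psi\in K$. If $\tau\cup v$ and $\tau\cup v'$ are adjacent facets, then $\psi(v)=\psi(v')$. So perspectivities preserve $\psi$.
Since any two facets are joined by a gallery, $\psi$ is determined by $\psi|_F$, and $\psi|_F$ is fixed by $\Pi(\Delta,F)$.
The functions on $F$ with sum zero form a space of dimension $n-1$. By assumption all of them are restrictions of elements of $K$, so all of them are fixed.
For distinct $a,b\in F$, take the function with values $1$ at $a$, $-1$ at $b$ and $0$ elsewhere. Since $p\ne2$, a permutation fixing it must fix $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(2) follows from Proposition \ref{decomp}, and (2)$\Rightarrow$(3) is trivial.
\par\noindent
(3)$\Rightarrow$(1). Every complex of dimension zero is balanced, so let $n\ge2$. Fix a facet $F$.
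By Lemma \ref{color}, we have to show that $\Pi=\Pi(\Delta,F)$ is trivial.

By Lemma \ref{simplex}(1), the $j$-th term of the sum in \eqref{satdef} is zero if $s+t\le n+j$. So (3) gives
\begin{equation}\label{first}
\dim\HH^{s,t}(\Delta)=\dim\HH^{s,t}(B_n)\quad\text{for }s+t=n+1.
\end{equation}
By Theorem \ref{lowest}(2), the group $\Pi$ acts trivially on $\HH^{s,t}(B_F)$ for all such $s,t$.
If $p\ge5$, then $\Pi$ is trivial by Lemma \ref{faithful}.

Let $p=3$. Then $\HH^{[n+1]}(\Delta)\ne0$ by \eqref{first} and Lemma \ref{simplex}(3).
In weight $n+2$ only the terms $j=0,1$ of \eqref{satdef} survive, and the same lemma gives
\[\dim\HH^{[n+2]}(\Delta)=h_0+h_1=f_1-n+1.\]
Thus $\dim K\ge n-1$ by Lemma \ref{three}, and $\Pi$ is trivial by Lemma \ref{Kdim}.
\end{proof}

A \emph{rank-selected subcomplex} of a balanced complex is the subcomplex induced on the vertices whose colors belong to a given set.

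\begin{corollary}\label{conseq}
\begin{enumerate}
\item Whether a pure shellable complex is saturated does not depend on the odd prime $p$.
\item Finite Coxeter complexes, finite buildings and order complexes of posets which are Cohen--Macaulay over $k$ are saturated.
\item If $\Delta$ is saturated and Cohen--Macaulay over $k$, then so are its links and its rank-selected subcomplexes.
\item The boundary of a simplicial $n$-polytope, $n\ge2$, is saturated if and only if every face with $n-2$ vertices lies in an even number of facets.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem \ref{main} in each case.
A pure shellable complex is Cohen--Macaulay over every field, which gives (1).
The complexes in (2) are Cohen--Macaulay, and they are colored by type or by rank.
For (3), links and rank-selected subcomplexes of a balanced Cohen--Macaulay complex are balanced and Cohen--Macaulay \cite{St}, and the complex $\{\emptyset\}$ satisfies \eqref{satdef} trivially.
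The complex in (4) is Cohen--Macaulay, and by \cite{J} it is balanced if and only if every $2$-face of the dual simple polytope has an even number of vertices.
\end{proof}

\begin{example}\label{sharp}
Neither hypothesis of Theorem \ref{main} can be dropped.
\par\noindent
(1) For $p=2$ we have $\HH^{s,s+1}(\Delta)=\widetilde{\HH}{}^{s-1}(\Delta;k)$. So \eqref{satdef} only says that the reduced cohomology
is concentrated in the top degree and has dimension $h_n$. This is true for every Cohen--Macaulay complex.
\par\noindent
(2) Let $p$ be odd, and let $\Delta$ be the graph consisting of a $3$-cycle and a disjoint edge. It is pure with $h$-vector $(1,3,0)$,
and it is neither balanced nor Cohen--Macaulay. In $A(\Delta)$ we have $\ell^2\ne0$, and $\ell:A(\Delta)^1\to A(\Delta)^2$ has rank $4$.
In the notation of the proof of Lemma \ref{simplex}, it follows that
\[A(\Delta)\simeq J(0,2)\oplus J(1,1)\oplus J(1,2)^{\oplus3}\simeq B_2\oplus B_1(-1)^{\oplus3}.\]
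Hence $\Delta$ satisfies \eqref{satdef}.
\end{example}

\begin{thebibliography}{IKM}

\bibitem[BJS]{BJS} S. Bell, P. Jones, J. Siemons, \emph{On modular homology in the Boolean algebra, II}, J. Algebra 199 (1998), 556--580.

\bibitem[Bi]{Bi} T. Bier, \emph{Remarks on recent formulas of Wilson and Frankl}, European J. Combin. 14 (1993), 1--8.

\bibitem[BK]{BK} A. Bj\"orner, J. Karlander, \emph{The mod $p$ rank of incidence matrices for connected uniform hypergraphs}, European J. Combin. 14 (1993), 151--155.

\bibitem[CW]{CW} A. Chan, W. Wong, \emph{Irreducible representations of the symmetric groups from slash homologies of $p$-complexes}, arXiv:1911.09303.

\bibitem[DN]{DN} H. Dao, R. Nair, \emph{On the Lefschetz property for quotients by monomial ideals containing squares of variables}, arXiv:2112.09434.

\bibitem[D]{D} M. Dubois-Violette, \emph{$d^N=0$: generalized homology}, $K$-Theory 14 (1998), 371--404.

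\bibitem[F]{F} P. Frankl, \emph{Intersection theorems and mod $p$ rank of inclusion matrices}, J. Combin. Theory Ser. A 54 (1990), 85--94.

\bibitem[GJ]{GJ} J. E. Graver, W. B. Jurkat, \emph{The module structure of integral designs}, J. Combin. Theory Ser. A 15 (1973), 75--90.

\bibitem[IKM]{IKM} O. Iyama, K. Kato, J. Miyachi, \emph{Derived categories of $N$-complexes}, J. London Math. Soc. (2) 96 (2017), 687--716.

\bibitem[J]{J} M. Joswig, \emph{Projectivities in simplicial complexes and colorings of simple polytopes}, Math. Z. 240 (2002), 243--259.

\bibitem[Ka]{Ka} M. M. Kapranov, \emph{On the $q$-analog of homological algebra}, arXiv:q-alg/9611005.

\bibitem[Ma]{Ma} W. Mayer, \emph{A new homology theory. I, II}, Ann. of Math. (2) 43 (1942), 370--380, 594--605.

\bibitem[Mi]{Mi} E. Miller, \emph{Cohen--Macaulay quotients of normal semigroup rings via irreducible resolutions}, Math. Res. Lett. 9 (2002), 117--128.

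\bibitem[MS1]{MS1} V. B. Mnukhin, J. Siemons, \emph{On modular homology in the Boolean algebra}, J. Algebra 179 (1996), 191--199.

\bibitem[MS2]{MS2} V. B. Mnukhin, J. Siemons, \emph{On modular homology of simplicial complexes: shellability}, J. Combin. Theory Ser. A 93 (2001), 350--370.

\bibitem[MS3]{MS3} V. B. Mnukhin, J. Siemons, \emph{On modular homology of simplicial complexes: saturation}, J. Combin. Theory Ser. A 98 (2002), 377--394.

\bibitem[MS4]{MS4} V. B. Mnukhin, J. Siemons, \emph{Saturated simplicial complexes}, J. Combin. Theory Ser. A 109 (2005), 149--179; Corrigendum, ibid. 114 (2007), 572--574.

\bibitem[R]{R} G. A. Reisner, \emph{Cohen--Macaulay quotients of polynomial rings}, Adv. Math. 21 (1976), 30--49.

\bibitem[St]{St} R. P. Stanley, \emph{Balanced Cohen--Macaulay complexes}, Trans. Amer. Math. Soc. 249 (1979), 139--157.

\bibitem[W]{W} R. M. Wilson, \emph{A diagonal form for the incidence matrices of $t$-subsets vs. $k$-subsets}, European J. Combin. 11 (1990), 609--615.

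\bibitem[Y]{Y} K. Yanagawa, \emph{Alexander duality for Stanley--Reisner rings and squarefree $\mathbb{N}^n$-graded modules}, J. Algebra 225 (2000), 630--645.

\end{thebibliography}

\end{document}
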